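\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\db}{\bar\partial}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hol}{\operatorname{Hol}}

\title[Interpolation for the Nevanlinna and Smirnov classes]{Interpolating sequences and traces for the Nevanlinna and Smirnov classes of strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the free interpolating sequences for the Nevanlinna and Smirnov classes of every smoothly bounded strictly pseudoconvex domain in $\C^n$. For the disk this is the theorem of Hartmann, Massaneda and Nicolau. We also describe by local quantities the trace on an arbitrary Blaschke sequence, interpolating or not, which is new already in the disk. This gives a local interpolation criterion for Blaschke sequences. Finally, we show that for $n\ge2$ the Blaschke condition is not necessary for interpolation, and that without it no local criterion exists.
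\end{abstract}

\maketitle

\section{Introduction and basic definitions}

Let $X$ be an algebra of holomorphic functions on a domain $D$, containing the constants, and let $\Lambda$ be a sequence of distinct points without accumulation in $D$. One would like to identify the trace $X|\Lambda$, and to know when it is \emph{ideal}, that is, stable under multiplication by $\ell^\infty$. In that case $\Lambda$ is called \emph{free interpolating}, and we write $\Lambda\in\Int X$. Since $X$ is an algebra, this amounts to $\ell^\infty\subset X|\Lambda$.

For the Nevanlinna class $N$ of the unit disk $\D$, Hartmann, Massaneda and Nicolau \cite{HMN02} proved that $\Lambda\in\Int N$ exactly when
\begin{equation}\label{disk}
|B_\lambda(\lambda)|\ge e^{-h(\lambda)},\qquad\lambda\in\Lambda,
\end{equation}
for some positive harmonic function $h$. Here $B_\lambda$ is the Blaschke product of $\Lambda\setminus\{\lambda\}$. For the Smirnov class $N^+$ the function $h$ must be quasi-bounded. They also identified the trace on these sequences. The work was expanded with Thomas in \cite{HMNT}, and \cite{HMN17} describes the trace of $N$ on finite unions of interpolating sequences. We refer to \cite{MT19} for a survey. As far as we know, the trace on a general Blaschke sequence has not been described, and no characterisation of $\Int N$ or $\Int N^+$ is available in several variables, where Blaschke products and the Riesz--Smirnov factorisation are missing. We treat both questions.

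Throughout, $D=\{t>0\}$ is a bounded domain in $\C^n$, $n\ge1$, where $-t$ is smooth and strictly plurisubharmonic (psh) near $\overline D$ and $dt\neq0$ on $\partial D$. The model is the ball $\B$, with $t=1-|z|^2$. Put $dd^c=i\partial\db$ and $\gamma=-dd^ct$. Let $\sigma_s$ be the measure induced on $\{t=s\}$ by $-d^ct\wedge\gamma^{n-1}$. For $0<s\le s_0$, with $s_0<1$ small, it is comparable to surface measure. Set
\[
\|u\|=\sup_{0<s\le s_0}\int u^+\,d\sigma_s,
\]
\[
\cP_N=\{u\ge0\text{ psh}:\|u\|<\infty\},\qquad
\cP_{N^+}=\{u\in\cP_N:\lim_{\tau\to\infty}\|u-\tau\|=0\}.
\]
These convex cones consist of the nonnegative psh functions having a harmonic majorant, respectively a quasi-bounded one (see \cite{St}). From now on $X$ is either $N$ or $N^+$, so that
\[
X=\{f\in\Hol(D):\log^+|f|\in\cP_X\}.
\]
A function on $\Lambda$ \emph{has an $X$-majorant} if it is bounded above by an element of $\cP_X$. A psh function $\psi$ has a \emph{pole} at $\mu$ if $\psi(z)\le\log|z-\mu|+O(1)$ near $\mu$.

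Our first result makes no assumption on $\Lambda$.

\begin{theorem}\label{A}
The following statements are equivalent:
\begin{itemize}
\item[(a)] $\Lambda\in\Int X$.
\item[(b)] There is a map $F=(F_1,\dots,F_n)$, with $F_k\in X$, such that
\[
F(\lambda)=0\quad\text{and}\quad t(\lambda)^{\frac{n+1}2}|\det F'(\lambda)|\ge1,\qquad\lambda\in\Lambda.
\]
\item[(c)] There are $u\in\cP_X$ and psh functions $\psi_\lambda\le u$, $\lambda\in\Lambda$, such that $\psi_\lambda(\lambda)\ge0$ and $\psi_\lambda$ has a pole at every point of $\Lambda\setminus\{\lambda\}$.
\item[(d)] $X|\Lambda=\{(a_\lambda)_\lambda:\log|a_\lambda|\text{ has an $X$-majorant}\}$.
\end{itemize}
\end{theorem}

In (c) one may replace $u$ by a positive harmonic function $h$, quasi-bounded if $X=N^+$, because the regularised supremum of the $\psi_\lambda^+$ is psh. In the disk the largest admissible $\psi_\lambda$ is then $h+\log|B_\lambda|$, so (c) is precisely \eqref{disk}. The common majorant matters: Massaneda and Thomas \cite{MT13} showed that peak functions which are merely bounded in $N$ do not suffice. Condition (b) is of the type found by Berenstein and Li \cite{BL} for algebras of entire functions, and by Massaneda \cite{Ma} for functions of polynomial growth in the ball.

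The second result is local. Let $|\xi|_\zeta$ be the length of $\xi\in\C^n$ at $\zeta\in D$ in the metric
\[
\omega=-dd^c\log t=\frac{\gamma}{t}+\frac{dt\wedge d^ct}{t^2}.
\]
Put $E(\zeta,r)=\{z:|z-\zeta|_\zeta<c_0r\}$, where the small constant $c_0$ is fixed in Section \ref{maj}. Let $T_\zeta$ be a complex affine map of $\B$ onto $E(\zeta,1)$ with $T_\zeta0=\zeta$. For $\lambda\in\Lambda$ let $\Lambda_\lambda=\Lambda\cap E(\lambda,1/2)$, and for a sequence of values $a$ define
\[
[a]_\lambda=\min\bigl\{\|g\|_{H^2(\B)}:g(T_\lambda^{-1}\mu)=a_\mu\text{ for all }\mu\in\Lambda_\lambda\bigr\}.
\]
Let $1/\delta_\lambda$ be the value of $[a]_\lambda$ when $a$ is the indicator of $\{\lambda\}$. These numbers are explicit. If $G$ is the finite matrix with entries $(1-\langle T_\lambda^{-1}\mu,T_\lambda^{-1}\mu'\rangle)^{-n}$, $\mu,\mu'\in\Lambda_\lambda$, and $G'$ is $G$ without the row and column of $\lambda$, then
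\[
[a]_\lambda^2=\langle G^{-1}a,a\rangle,\qquad\delta_\lambda^2=\det G/\det G'.
\]
Multiplying one-variable M\"obius factors, we see that
\begin{equation}\label{prod}
\delta_\lambda\ge\prod_{\mu\in\Lambda_\lambda\setminus\{\lambda\}}|T_\lambda^{-1}\mu|,
\end{equation}
with equality for $n=1$. We call $\Lambda$ a \emph{Blaschke sequence} if $\sum_\lambda t(\lambda)^n<\infty$.

\begin{theorem}\label{B}
Let $\Lambda$ be any Blaschke sequence in $D$.
\begin{itemize}
\item[(a)] $a\in X|\Lambda$ if and only if $\log[a]_\lambda$ has an $X$-majorant.
\item[(b)] $\Lambda\in\Int X$ if and only if $\log(1/\delta_\lambda)$ has an $X$-majorant.
\end{itemize}
\end{theorem}

For $n=1$ the hypothesis is the weakest possible. Indeed, (a) applied to the indicator of a point gives a nonzero function in $N$ vanishing on the rest of $\Lambda$. In the disk the theorem can be stated with the ordinary divided differences $a[\mu_0,\dots,\mu_k]$. In \cite{HMN17} their order is fixed, which restricts $\Lambda$ to finite unions of interpolating sequences.

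\begin{corollary}\label{dd}
Let $\Lambda\subset\D$ be a Blaschke sequence. Then $a\in N|\Lambda$ if and only if there is a positive harmonic function $h$ such that
\[
(1-|\mu_0|)^k\,\bigl|a[\mu_0,\dots,\mu_k]\bigr|\le e^{h(\mu_0)}
\]
for all $k\ge0$ and all distinct $\mu_0,\dots,\mu_k\in\Lambda$ with $|\mu_i-\mu_0|<(1-|\mu_0|)/2$. The same holds for $N^+$, with $h$ quasi-bounded.
\end{corollary}

We turn to geometric consequences. A sequence is \emph{separated} if the sets $E(\lambda,r)$ are pairwise disjoint for some $r>0$.

\begin{corollary}\label{sep}
A separated sequence in $D$ belongs to $\Int X$ if and only if it is a Blaschke sequence.
\end{corollary}

\begin{proof}
By \eqref{prod}, $\delta_\lambda$ is bounded below, so Theorem \ref{B}(b) gives sufficiency. Necessity follows from Theorem \ref{A} and Lemma \ref{sum} below.
\end{proof}

In a Stolz angle of the disk, interpolation in $N$ and in $N^+$ is governed by an $O$-condition and an $o$-condition respectively \cite{HMN02}. In higher dimensions the answer is different.

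\begin{proposition}\label{kor}
Let $n\ge2$ and let $\Lambda\subset\B$ be a Blaschke sequence contained in a region $\{|1-z_1|<\alpha t(z)\}$. Let $d_k$ be the maximum of $\log(1/\delta_\lambda)$ over $2^{-k-1}<t(\lambda)\le2^{-k}$, with $d_k=0$ if there is no such $\lambda$. Then
\[
\Lambda\in\Int N\iff\Lambda\in\Int N^+\iff\sum_k2^{-kn}d_k<\infty.
\]
\end{proposition}

Thus the psh majorants in Theorem \ref{B} cannot be replaced by Poisson--Szeg\H o integrals, which would allow $d_k\simeq2^{kn}$.

It is natural to hope for a local criterion valid for all sequences. For $n\ge2$ there is none. Let $\vp_b$ be the involutive automorphism of $\B$ exchanging $0$ and $b$, and let $\rho(b,z)=|\vp_b(z)|$.

\begin{theorem}\label{C}
Let $n\ge2$. There are a Blaschke sequence $(b_j)$ in $\B$ with $\inf_{i\ne j}\rho(b_i,b_j)\to1$ as $j\to\infty$, finite sets $S_j\subset\{|z|=1/4\}$ and unitary maps $U_j$ such that
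\[
\Lambda=\bigcup_j\vp_{b_j}(S_j)\in\Int N^+,
\]
while $\Lambda'=\bigcup_j\vp_{b_j}(U_jS_j)$ is a uniqueness set for $N$. Neither sequence is Blaschke, and for both of them $\log(1/\delta_\lambda)$ has an $N^+$-majorant.
\end{theorem}

So interpolation can be destroyed by rotating widely separated clusters about their centres, and a global condition such as (b) or (c) of Theorem \ref{A} is unavoidable. We do not give a geometric description of all the functions that have an $X$-majorant. That problem, raised in \cite{HMN02}, is only partly understood even in the disk \cite{MT19}.

The paper is organized as follows. Section \ref{maj} constructs majorants and proves a substitute for Harnack's inequality. Sections \ref{suff} and \ref{nec} contain the sufficiency and the necessity parts of Theorem \ref{A}. Theorem \ref{B} and Corollary \ref{dd} are proved in Section \ref{trace}, and Proposition \ref{kor} and Theorem \ref{C} in Section \ref{ball}.

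\section{Plurisubharmonic majorants}\label{maj}

Constants may depend on the data of the statement being proved, but never on the points involved or on the parameter $\eps$ used below.

If $|z-\zeta|_\zeta<c$, then $|z-\zeta|\lesssim c\,t(\zeta)^{1/2}$ and $|\partial t(\zeta)(z-\zeta)|<c\,t(\zeta)$. By Taylor's formula we can therefore fix $c_0<1/100$ so small that $E(\zeta,100)\Subset D$ and
\begin{equation}\label{slow}
\frac12\le\frac{t(z)}{t(\zeta)}\le2,\qquad\frac12\le\frac{|\xi|_z}{|\xi|_\zeta}\le2,\qquad z\in E(\zeta,100),\ \xi\ne0.
\end{equation}
The volume of $E(\zeta,1)$ is comparable to $t(\zeta)^{n+1}$. Comparing volumes shows that the sets $E(\zeta,100)$ have bounded overlap when $\zeta$ runs over a separated set. For $r\le1$, every $A\subset D$ is covered by the sets $E(\zeta,r)$ with $\zeta$ in a separated subset of $A$: take a maximal family of disjoint sets $E(\zeta,r/5)$.

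For psh $v\ge0$, the Lelong--Jensen formula \cite[Ch.~III]{De} reads
\[
\int v\,d\sigma_s=\int_{t>s}v\,\gamma^n+\int_{t>s}(t-s)\,dd^cv\wedge\gamma^{n-1}.
\]
Hence these means increase as $s\downarrow0$, and they control $v$ on compact subsets of $\{t>s\}$. The measures $d\nu_\eps=\eps t^{\eps-1}dV$, $0<\eps\le1$, have bounded mass, and the coarea formula gives
\begin{equation}\label{means}
s^\eps\int v\,d\sigma_s\lesssim\int v\,d\nu_\eps\lesssim\|v\|,\qquad 0<s\le s_0.
\end{equation}

For psh $\psi\not\equiv-\infty$ put $\eta_\psi=dd^c\psi\wedge\omega^{n-1}$. In the chart $T_\zeta$ this measure is comparable to the Riesz measure of $\psi\circ T_\zeta$. We need the classical Blaschke--Malliavin condition (see \cite{Sk}):
\begin{equation}\label{mall}
\|\psi\|<\infty\quad\Longrightarrow\quad\int_Dt^n\,d\eta_\psi<\infty.
\end{equation}
To recall the reason, write $t^n\omega^{n-1}=t\gamma^{n-1}+(n-1)\,dt\wedge d^ct\wedge\gamma^{n-2}$. The first term contributes a finite amount, because $\psi$ has a harmonic majorant and the Green function of $D$ is $\gtrsim t$. By Stokes' formula the second contributes $n-1$ times as much.

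\begin{lemma}\label{bump}
For each $\zeta\in D$ there is a continuous psh function $\beta_\zeta$ with $0\le\beta_\zeta\le C$ and $\|\beta_\zeta\|\lesssim t(\zeta)^n$, such that $\beta_\zeta\ge1$ and $dd^c\beta_\zeta\ge\omega$ on $E(\zeta,100)$.
\end{lemma}

\begin{proof}
For $\zeta$ in a compact set take $C(1+|z|^2)$. For $t(\zeta)$ small consider the Levi polynomial
\[
H(z)=2t(\zeta)+2\sum_jt_{z_j}(\zeta)(z_j-\zeta_j)+\sum_{j,k}t_{z_jz_k}(\zeta)(z_j-\zeta_j)(z_k-\zeta_k).
\]
There are $c,r_0>0$ such that $\operatorname{Re}H\ge t(\zeta)+t(z)+c|z-\zeta|^2$ for $|z-\zeta|<r_0$. On this part of $D$ put
\[
q=\frac{t(\zeta)^{n+2}}{|H|^{n+1}\,(t(\zeta)+t)}\le1.
\]
Then $dd^c\log q=-dd^c\log(t(\zeta)+t)\ge0$. On $E(\zeta,100)$ this form is at least $\omega/9$, and $q\gtrsim1$. Hence $q$ is psh, and $dd^cq\gtrsim\omega$ on $E(\zeta,100)$. For $|z-\zeta|\ge r_0/2$ we have $q\le C_1t(\zeta)^{n+1}$. Let $\beta_\zeta=C(q-C_1t(\zeta)^{n+1})^+$, extended by zero.

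Only the bound on the means is left. If $r_0$ is small we can use as coordinates $t$, $y=\operatorname{Im}H$, and the complex tangential part $x\in\mathbb R^{2n-2}$ of $z-\zeta$. Then
\[
\int\beta_\zeta\,d\sigma_s\lesssim\int\frac{t(\zeta)^{n+1}\,dy\,dx}{(t(\zeta)+|y|+|x|^2)^{n+1}}\lesssim t(\zeta)^n.\qedhere
\]
\end{proof}

If $m_j\ge0$ and $\sum m_jt(\zeta_j)^n<\infty$, then $\sum m_j\beta_{\zeta_j}$ converges locally uniformly. The sum belongs to $\cP_{N^+}$, since its partial sums are bounded and its tails are small in $\|\cdot\|$.

Fix a smooth function $0\le\chi\le1$, equal to $1$ on $\frac14\B$ and supported in $\frac12\B$. Put $\ell_\zeta=(\chi\log|\cdot|)\circ T_\zeta^{-1}\le0$. This function has a logarithmic singularity at $\zeta$ and vanishes off $E(\zeta,1/2)$, and $\ell_\zeta+C\beta_\zeta$ is psh. Singular weights of this kind are standard in interpolation; see \cite{BO}.

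The next lemma takes the place of Harnack's inequality.

\begin{lemma}\label{har}
For every $u\in\cP_X$ there is a continuous $\tilde u\in\cP_X$ such that $u(w)\le\tilde u(z)$ whenever $z$ and $w$ lie in the same set $E(\zeta,2)$.
\end{lemma}

\begin{proof}
We begin with a local fact. Let $Y$ be the Fr\'echet space of real $v\in L^1_{\rm loc}(40\B)$ for which $dd^cv$ has finite mass. By the $dd^c$-lemma, $dd^c$ maps $Y$ onto the Banach space of closed real $(1,1)$-currents of finite mass, so it is an open map. Hence a psh function on $40\B$ with Riesz mass $m$ differs from a pluriharmonic function by $O(m)$ in $L^1(30\B)$.

Take a separated sequence $(\zeta_j)$ such that the sets $E(\zeta_j,1/2)$ cover $D$, and let $m_j=\eta_u(E(\zeta_j,40))$. By \eqref{mall}, $W=\sum m_j\beta_{\zeta_j}\in\cP_{N^+}$. Apply the local fact and the sub-mean value inequality, and add a constant $O(m_j)$. We obtain pluriharmonic functions $p_j\ge u\ge0$ on $E(\zeta_j,20)$ such that the mean of $p_j-u$ there is $O(m_j)$.

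Let $(\theta_j)$ be a partition of unity, with $\theta_j$ compactly supported in $E(\zeta_j,1)$ and with derivatives uniformly bounded in the charts. Set
\[
p=\sum\theta_jp_j,\qquad m(z)=\sum_{j:\,z\in E(\zeta_j,1)}m_j.
\]
Suppose $z,w\in E(\zeta,2)$ and $z\in E(\zeta_j,1)$. Then $w\in E(\zeta_j,17)$ by \eqref{slow}, so $u(w)\le p_j(w)\le Cp_j(z)$ by the classical Harnack inequality. Therefore $u(w)\le Cp(z)$.

If $z\in E(\zeta_j,1)$, then $E(z,1)\subset E(\zeta_j,3)$, and the mean of $p_j-u$ over $E(z,1)$ is $O(m(z))$. This has two consequences. First, $p\le Au+Cm$, where $Au(z)$ is the mean of $u$ over $E(z,1)$. Second, if also $z\in E(\zeta_k,1)$, the harmonic function $(p_j-p_k)\circ T_z$ and its derivatives up to order two are $O(m(z))$ at $0$. As $p=p_k+\sum\theta_j(p_j-p_k)$ near $z$, we get $dd^cp\ge-Cm\omega$.

Now $W\ge m$ and $dd^cW\ge m\omega$. So for $C$ large, $p+CW$ is psh and at most $Au+C'W$. It remains to estimate the means of $Au$. By Lemma \ref{bump}, $\sigma_s(\{z:w\in E(z,1)\})\le\|\beta_w\|\lesssim t(w)^n$. Jensen's inequality and Fubini's theorem then give, for $2s\le s_0$ and $\tau\ge0$,
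\[
\int(Au-\tau)^+d\sigma_s\lesssim\frac1s\int_{s/2\le t\le2s}(u-\tau)^+dV\lesssim\|u-\tau\|.
\]
Hence $p+CW\in\cP_X$, and a multiple of it is the required $\tilde u$.
\end{proof}

\section{Proof of the sufficient conditions}\label{suff}

We use two standard theorems; see \cite[Ch.~VIII]{De} and \cite{OT}.

\emph{H\"ormander's theorem.} Let $\phi$ be psh on a pseudoconvex open set, with $dd^c\phi\ge\Theta$ for a continuous positive form $\Theta$. If $\alpha$ is a $\db$-closed $(0,1)$-form, there is a solution of $\db g=\alpha$ with $\int|g|^2e^{-\phi}dV\le\int|\alpha|_\Theta^2e^{-\phi}dV$, provided the right side is finite.

\emph{The Ohsawa--Takegoshi theorem.} If $\phi$ is psh on $R\B$ and $\phi(0)>-\infty$, there is $h\in\Hol(R\B)$ with $h(0)=1$ and $\int|h|^2e^{-\phi}dV\le C_Re^{-\phi(0)}$.

To reach $N$ rather than a Bergman-type class we need an estimate that survives as $\eps\to0$. The next lemma is a special case of an estimate of B\l ocki \cite{Bl}. We include the proof, which uses the method of Berndtsson and Charpentier \cite{BC}.

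\begin{lemma}\label{dbar}
Let $\phi$ be psh on $D$ and let $\alpha$ be a locally bounded $\db$-closed $(0,1)$-form. Suppose $dd^c\phi\ge\omega$ near the support of $\alpha$, and let $0<\eps\le1$. Then there is a solution of $\db g=\alpha$ with
\[
\int_D|g|^2e^{-\phi}d\nu_\eps\le2\int_D|\alpha|_\omega^2e^{-\phi}t^{\eps-1}dV,
\]
provided the right side is finite.
\end{lemma}

\begin{proof}
Choose a continuous $\kappa\ge0$, equal to $1$ on the support of $\alpha$, with $dd^c\phi\ge\kappa\omega$. Work on $\{t>s\}$, and let $g$ be the minimal solution in $L^2(e^{-\phi}t^\eps)$. Then $g/t$ is orthogonal to the holomorphic functions in $L^2(e^{-\phi}t^{1+\eps})$, so in that space it is the minimal solution of
\[
\db(g/t)=(\alpha-g\,\db\log t)/t.
\]
We have $dd^c(\phi-(1+\eps)\log t)\ge(1+\eps+\kappa)\omega$ and $|\db\log t|_\omega\le1$. With $dm=e^{-\phi}t^{\eps-1}dV$, H\"ormander's theorem and the Cauchy--Schwarz inequality give
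\[
\int|g|^2dm\le\int\frac{(|\alpha|_\omega+|g|)^2}{1+\eps+\kappa}\,dm\le\int|\alpha|_\omega^2\,dm+\frac1{1+\eps}\int|g|^2dm.
\]
This is the estimate on $\{t>s\}$. Take a weak limit as $s\to0$.
\end{proof}

\begin{lemma}\label{lim}
Let $U\in\cP_X$ and $p\in\{1,2\}$. Suppose $f_\eps\in\Hol(D)$ satisfy $\int|f_\eps|^pe^{-U}d\nu_\eps\le C$ for $0<\eps\le1$. Then, along some sequence $\eps\to0$, $f_\eps$ converges locally uniformly to a function of $X$.
\end{lemma}

\begin{proof}
For $\tau\ge0$ we have $(p\log|f_\eps|-2\tau)^+\le(U-\tau)^++e^{-\tau}|f_\eps|^pe^{-U}$. By \eqref{means},
\[
s^\eps\int(p\log|f_\eps|-2\tau)^+d\sigma_s\lesssim\|U-\tau\|+e^{-\tau}.
\]
Taking $\tau=0$ shows that the family is normal. Any limit $f$ as $\eps\to0$ satisfies $\|p\log|f|-2\tau\|\lesssim\|U-\tau\|+e^{-\tau}$, so $f\in X$.
\end{proof}

\begin{lemma}\label{peak}
Let $\phi$ be psh on $D$, $\phi(\zeta)>-\infty$ and $0<\eps\le1$. There are $f_0,\dots,f_n\in\Hol(D)$ such that $f_0(\zeta)=1$, $f_k(T_\zeta z)=z_k+O(|z|^2)$ for $k\ge1$, and
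\[
\int|f_k|^2e^{-\phi}d\nu_\eps\lesssim t(\zeta)^ne^{-\phi(\zeta)},\qquad0\le k\le n,
\]
with a constant depending only on $D$.
\end{lemma}

\begin{proof}
Take $h$ from the Ohsawa--Takegoshi theorem for $\phi\circ T_\zeta$ on $\B$. Put $z_0=1$ and $\tilde f_k=(\chi z_kh)\circ T_\zeta^{-1}$. Apply Lemma \ref{dbar} to $\alpha=\db\tilde f_k$ with the weight $\phi+(2n+2)\ell_\zeta+C\beta_\zeta$. This weight is at most $\phi+O(1)$ everywhere, and at least $\phi-O(1)$ on the support of $\alpha$. So the solution $g$ satisfies the stated bound, and so does $\tilde f_k$. Near $\zeta$ the function $g$ is holomorphic and $|g|^2|z-\zeta|^{-2n-2}$ is integrable. Hence $g=O(|z-\zeta|^2)$, and we take $f_k=\tilde f_k-g$.
\end{proof}

The first part of the next lemma is a known use of \eqref{mall}; compare \cite{Am}.

\begin{lemma}\label{sum}
Assume condition {\rm(c)} of Theorem \ref{A}. Then every separated subset of $\Lambda$ is a Blaschke sequence, and
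\[
\sum_{\lambda\in\Lambda}t(\lambda)^ne^{-2n\tilde u(\lambda)}<\infty.
\]
\end{lemma}

\begin{proof}
Fix $\lambda_0$ and let $\psi=\psi_{\lambda_0}$. At every $\lambda\ne\lambda_0$ the Lelong number of $\psi$ is at least $1$, so $\eta_\psi(E(\lambda,1))\gtrsim1$. Bounded overlap and \eqref{mall} give the first claim.

For $\lambda\ne\mu$, the Schwarz lemma for psh functions gives $\psi_\lambda(T_\mu z)\le\tilde u(\mu)+\log|z|$ on $\B$. As $\psi_\lambda(\lambda)\ge0$, it follows that $\lambda\notin E(\mu,r_\mu)$, where $r_\mu=e^{-\tilde u(\mu)}\le1$. By \eqref{slow} the sets $E(\mu,r_\mu/5)$ are pairwise disjoint. Choose a separated $Z\subset\Lambda$ such that the sets $E(\zeta,1)$, $\zeta\in Z$, cover $\Lambda$. Then
\[
\sum_\mu r_\mu^{2n}t(\mu)^n\lesssim\sum_\mu\int_{E(\mu,r_\mu/5)}\frac{dV}t\le\sum_{\zeta\in Z}\int_{E(\zeta,2)}\frac{dV}t\lesssim\sum_{\zeta\in Z}t(\zeta)^n<\infty.\qedhere
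\]
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)}, {\rm(b)} and {\rm(d)}]
Let $\log|a_\lambda|\le u_1(\lambda)$ with $u_1\in\cP_X$. Put $v=u_1+2n\tilde u$ and $U=2nu+v\in\cP_X$. Fix $\eps$, and apply Lemma \ref{peak} at $\lambda$ with $\phi=2n\psi_\lambda+v\le U$. Since $e^{-\phi}\gtrsim|z-\mu|^{-2n}$ near each $\mu\in\Lambda\setminus\{\lambda\}$, the resulting functions $f_{\lambda,k}$ vanish at these points. Moreover,
\[
\int|f_{\lambda,k}|^2e^{-U}d\nu_\eps\lesssim t(\lambda)^ne^{-u_1(\lambda)-2n\tilde u(\lambda)}.
\]
By Lemma \ref{sum}, the series
\[
f=\sum_\lambda a_\lambda f_{\lambda,0}^2,\qquad F_k=\sum_\lambda f_{\lambda,0}f_{\lambda,k}\quad(1\le k\le n)
\]
converge absolutely in $L^1(e^{-U}d\nu_\eps)$, with bounds independent of $\eps$. Hence they also converge locally uniformly. The terms of index $\lambda$ vanish to second order at the other points of $\Lambda$, so $f(\lambda)=a_\lambda$ and $F(T_\lambda z)=z+O(|z|^2)$.

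By Lemma \ref{lim} there are functions of $X$ with the same two properties. The first property gives (d), the opposite inclusion being trivial, and (d) clearly implies (a). Since $|\det T_\lambda'|\simeq t(\lambda)^{(n+1)/2}$, a constant multiple of $F$ satisfies (b).
\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)}]
Let $u=\log^+|F|\in\cP_X$. Fix $\lambda$, and put $\Phi=F\circ T_\lambda$ and $M=\max(1,\sup_\B|\Phi|)$. Then $\|\Phi'(0)\|\le M$ and $|\det\Phi'(0)|\ge c$ for some fixed $c\in(0,1)$. Therefore $|\Phi'(0)z|\ge cM^{1-n}|z|$. The Schwarz lemma gives $|\Phi(z)-\Phi'(0)z|\le2M|z|^2$, so
\[
|\Phi(z)|\ge\tfrac c2M^{1-n}|z|\qquad\text{for }|z|\le r:=\tfrac c4M^{-n}.
\]
Thus $E(\lambda,r)$ contains no other point of $\Lambda$, and $|F|\ge c^2M^{1-2n}/8$ on its boundary. Also $\log M\le\tilde u$ on $E(\lambda,1)$. Hence, with $C$ independent of $\lambda$, the psh function
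\[
\Psi=\log|F|+2n\tilde u+C
\]
is positive near $\partial E(\lambda,r)$. Define $\psi_\lambda=\Psi^+$ in $E(\lambda,r)$ and $\psi_\lambda=\Psi$ elsewhere. These functions satisfy (c), with majorant $u+2n\tilde u+C$.
\end{proof}

\section{Proof of the necessary conditions}\label{nec}

It remains to prove that (a) implies (c). There is no open mapping theorem for $N$, and by \cite{MT13} norm bounds would not be enough in any case. We obtain the common majorant by averaging over random data. Such averaging is familiar from the work of Drury and Varopoulos on uniform algebras; here it is applied to logarithms.

Give $\{0,1\}^\Lambda$ the uniform product measure $P$. Let $x\mapsto x^\lambda$ be the measure-preserving involution that changes the coordinate $\lambda$.

The functionals $f\mapsto\|\log|f|-\tau\|$ are lower semicontinuous on the Polish space $\Hol(D)$, so $X$ is a Borel subset of it. By (a), the Borel set $\{(x,f):f\in X,\ f|\Lambda=x\}$ projects onto $\{0,1\}^\Lambda$. The Jankov--von Neumann theorem \cite[18.1]{Ke} says that a Borel subset of a product of Polish spaces has a universally measurable selection over its projection. Thus there is a $P$-measurable map $x\mapsto f_x\in X$ with $f_x|\Lambda=x$.

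Choose $m$ so that $A=\{x:\|\log|f_x|\|\le m\}$ has $P(A)\ge3/4$. The functions $f_x$, $x\in A$, are locally uniformly bounded. The set $A_\lambda=\{x\in A:x^\lambda\in A\}$ has measure at least $1/2$. Define the psh functions
\[
\psi_\lambda=\frac1{P(A_\lambda)}\int_{A_\lambda}\log|f_x-f_{x^\lambda}|\,dP(x),\qquad
u_0=\int_A\log^+|f_x|\,dP(x).
\]
The difference $f_x-f_{x^\lambda}$ has modulus $1$ at $\lambda$, so $\psi_\lambda(\lambda)=0$. It vanishes at each $\mu\in\Lambda\setminus\{\lambda\}$, and near $\mu$ it is $O(|z-\mu|)$ uniformly in $x\in A_\lambda$. So $\psi_\lambda$ has a pole at $\mu$. From $\log|y-y'|\le\log2+\log^+|y|+\log^+|y'|$ we get
\[
\psi_\lambda\le\log2+4u_0.
\]
Finally, for $\tau\ge0$,
\[
\|u_0-\tau\|\le\int_A\|\log|f_x|-\tau\|\,dP(x)\le m.
\]
Hence $u_0\in\cP_N$. If $X=N^+$, the integral tends to $0$ as $\tau\to\infty$ by dominated convergence, and $u_0\in\cP_{N^+}$. This completes the proof of Theorem \ref{A}.\qed

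\section{The trace space}\label{trace}

In this section $\Lambda$ is a Blaschke sequence, so that
\[
W=\sum_{\mu\in\Lambda}\beta_\mu\in\cP_{N^+},\qquad W(z)\ge\#\bigl(\Lambda\cap E(z,50)\bigr).
\]
The main step is to glue local solutions. The scheme is that of the semi-local interpolation of Berenstein and Taylor \cite{BT}. Since the points may cluster arbitrarily, we choose the cut-off functions by an argument in the style of Cartan's lemma.

\begin{proposition}\label{glue}
Let $u\in\cP_X$. Suppose that for each $\lambda\in\Lambda$ there is $g_\lambda\in\Hol(E(\lambda,1/8))$ with $|g_\lambda|\le e^{u(\lambda)}$ and $g_\lambda=a$ on $\Lambda\cap E(\lambda,1/8)$. Then $a\in X|\Lambda$.
\end{proposition}

\begin{proof}
Choose a separated subsequence $(\lambda_j)$ such that the sets $E(\lambda_j,1/20)$ cover $\Lambda$. Put $r_j(z)=|T_{\lambda_j}^{-1}z|$ and $\ell=\sum_{\mu\in\Lambda}\ell_\mu$; the sum is locally finite.

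Let $r_j(z)\le1/10$ and $\ell_\mu(z)\ne0$. By \eqref{slow}, $\mu$ belongs to $\Lambda^j:=\Lambda\cap E(\lambda_j,3)$, and $|T_\mu^{-1}z|\ge|r_j(z)-r_j(\mu)|/4$. Hence
\[
-\ell(z)\le L_j(r_j(z)),\qquad\text{where}\quad L_j(r)=\sum_{\mu\in\Lambda^j}\log\frac4{|r-r_j(\mu)|}.
\]
On $[1/20,1/10]$ the function $L_j$ is positive, with integral $O(\#\Lambda^j)$. So for $C$ large the compact set
\[
R_j=\{r\in[1/20,1/10]:L_j(r)\le C\,\#\Lambda^j\}
\]
has length $|R_j|\ge1/40$. Let $K_j=\{z:r_j(z)\in R_j\}$ and $K=\bigcup K_j$. The set $K$ is closed in $D$, it does not meet $\Lambda$, and
\begin{equation}\label{low}
\ell\ge-CW\quad\text{on }K.
\end{equation}

Define
\[
\chi_j(z)=\frac{|R_j\cap[r_j(z),\infty)|}{|R_j|},\qquad
\theta_j=\chi_j\prod_{i<j}(1-\chi_i),\qquad
\tilde f=\sum_j\theta_jg_{\lambda_j}.
\]
The function $\chi_j$ equals $1$ on $E(\lambda_j,1/20)$ and vanishes off $E(\lambda_j,1/10)$. It is locally constant off $K_j$, and uniformly Lipschitz in the chart. On $\Lambda$ we have $\sum\theta_j=1-\prod(1-\chi_j)=1$, so $\tilde f=a$ there. The form $\alpha=\db\tilde f$ is supported in $K$. By bounded overlap and Lemma \ref{har},
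\[
|\tilde f|+|\alpha|_\omega\lesssim e^{\tilde u}.
\]

Let $U=2\tilde u+C'W$ and $\phi=2n\ell+U\le U$. For $C'$ large, $\phi$ is psh, $dd^c\phi\ge\omega$ on $\bigcup_\mu E(\mu,1)$, and $\phi\ge2\tilde u$ on $K$ by \eqref{low}. Therefore
\[
\int|\alpha|_\omega^2e^{-\phi}t^{\eps-1}dV\lesssim\sum_j\int_{E(\lambda_j,1)}\frac{dV}t\lesssim\sum_jt(\lambda_j)^n<\infty.
\]
Let $g^\eps$ be the solution given by Lemma \ref{dbar}. It is holomorphic near each $\mu\in\Lambda$, where $e^{-\phi}\gtrsim|z-\mu|^{-2n}$, so it vanishes on $\Lambda$. Thus $f_\eps=\tilde f-g^\eps$ is holomorphic, equals $a$ on $\Lambda$, and satisfies $\int|f_\eps|^2e^{-U}d\nu_\eps\le C$. Lemma \ref{lim} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a) If $a=f|\Lambda$ with $f\in X$, put $u=\log^+|f|$. Then $[a]_\lambda\le\sup_{E(\lambda,1)}|f|\le e^{\tilde u(\lambda)}$. Conversely, the extremal function defining $[a]_\lambda$ is bounded by $C[a]_\lambda$ on $\frac12\B$, so Proposition \ref{glue} applies.

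(b) Suppose $\Lambda\in\Int X$, and take $u$ and $\psi_\lambda$ from Theorem \ref{A}(c). Apply the Ohsawa--Takegoshi theorem on $2\B$ with the weight $2n\psi_\lambda\circ T_\lambda$, which is at most $2n\tilde u(\lambda)$. We get $h$ with $h(0)=1$, vanishing at $T_\lambda^{-1}\mu$ for $\mu\in\Lambda_\lambda\setminus\{\lambda\}$, and with $\sup_\B|h|\le Ce^{n\tilde u(\lambda)}$. Hence $\log(1/\delta_\lambda)\le n\tilde u(\lambda)+\log C$.

Conversely, let $\log(1/\delta_\mu)\le u(\mu)$ with $u\in\cP_X$, and let $|a_\mu|\le1$. There are holomorphic functions $h_\mu$ on $E(\mu,1/2)$, bounded by $Ce^{u(\mu)}$, equal to $1$ at $\mu$ and to $0$ on the rest of $\Lambda_\mu$. If $\mu\in E(\lambda,1/8)$, then $E(\lambda,1/8)\subset E(\mu,1/2)$. So
\[
g_\lambda=\sum_{\mu\in\Lambda\cap E(\lambda,1/8)}a_\mu h_\mu
\]
interpolates $a$ in $E(\lambda,1/8)$, and $|g_\lambda|\le Ce^{W(\lambda)+\tilde u(\lambda)}$. By Proposition \ref{glue}, $\ell^\infty\subset X|\Lambda$.
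\end{proof}

\begin{proof}[Proof of Corollary \ref{dd}]
Assume the bound on the divided differences, and fix $\lambda$. Write the interpolating polynomial for $\Lambda\cap E(\lambda,1/8)$ in Newton's form, with first node $\lambda$. The disk $E(\lambda,1/8)$ has diameter less than $(1-|\lambda|)/2$, so the polynomial is bounded there by $e^{h(\lambda)}\sum_k2^{-k}$. Now apply Proposition \ref{glue}.

Conversely, let $a=f|\Lambda$ with $\log^+|f|\le h_1$, where $h_1$ is harmonic. Cauchy's formula on the circle $|z-\mu_0|=\frac34(1-|\mu_0|)$ and Harnack's inequality give
\[
(1-|\mu_0|)^k\,|a[\mu_0,\dots,\mu_k]|\le4^ke^{7h_1(\mu_0)}.
\]
Let $I_\mu$ be the arc of length $1-|\mu|$ centred at the point of the circle nearest to $\mu$. As in \cite{HMN02}, let $h_2$ be the Poisson integral of the integrable function $\sum_\mu\mathbf 1_{I_\mu}$. Each $\mu_i$ contributes at least an absolute constant to $h_2(\mu_0)$, so $k\lesssim h_2(\mu_0)$. Take $h=7h_1+Ch_2$, which is quasi-bounded if $h_1$ is.
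\end{proof}

\section{Proofs of Proposition \ref{kor} and Theorem \ref{C}}\label{ball}

Now $D=\B$, $t=1-|z|^2$ and $n\ge2$. The metric $\omega$ and the measure $t^{-n-1}dV$ are invariant under automorphisms. Put $w_b(z)=t(b)/(1-\langle z,b\rangle)$. We use the following standard facts \cite{Ru}:
\begin{equation}\label{wb}
|w_b|\le2,\quad\bigl\||w_b|^{2n}\bigr\|\lesssim t(b)^n,\quad
w_b(\vp_b(z))=1-\langle z,b\rangle,\quad
1-\rho(b,z)^2=|w_b(z)|^2\,\frac{t(z)}{t(b)}.
\end{equation}
Also, $|1-\langle z,w\rangle|^{1/2}$ satisfies the triangle inequality on $\overline\B$. As in Section \ref{maj}, $\sum m_j|w_{b_j}|^{2n}\in\cP_{N^+}$ whenever $m_j\ge0$ and $\sum m_jt(b_j)^n<\infty$.

\begin{proof}[Proof of Proposition \ref{kor}]
Let $q_k=(1-2^{-k},0,\dots,0)$. The points of $\Lambda$ that enter the definition of $d_k$ lie at bounded $\omega$-distance from $q_k$, and $|w_{q_k}|\gtrsim1$ at them. If the series converges, then $C\sum d_k|w_{q_k}|^{2n}$ is an $N^+$-majorant of $\log(1/\delta_\lambda)$, and $\Lambda\in\Int N^+\subset\Int N$.

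Suppose that $\Lambda\in\Int N$. Theorem \ref{B}(b) and finitely many applications of Lemma \ref{har} give a continuous $u\in\cP_N$ with $u(z_1,0)\ge d_k$ on the disks $|z_1-1+2^{-k}|<2^{-k-2}$. These disks are pairwise disjoint. The sub-mean value inequality in the last $n-1$ variables yields
\[
\int_\D u(z_1,0)\,(1-|z_1|^2)^{n-2}\,dA(z_1)\lesssim\|u\|.
\]
Hence $\sum2^{-kn}d_k<\infty$.
\end{proof}

For Theorem \ref{C} we use clusters of $M$ points on a circle. Given a unit vector $\xi$, let
\[
S(\xi,M)=\{\tfrac14e^{2\pi il/M}\xi:0\le l<M\}.
\]
For $b\ne0$, call $\vp_b(S(\xi,M))$ a \emph{radial} $M$-cluster at $b$ if $\xi=b/|b|$, and a \emph{tangential} one if $\xi\perp b$. A radial cluster lies on the line $\C b$. By \eqref{wb}, $w_b=1$ on a tangential cluster.

For holomorphic $f\not\equiv0$ define
\[
m_f(z)=\int(1-\rho(z,w)^2)^{2n+1}\,d\eta_{\log|f|}(w).
\]
Substitute $z=\vp_w(x)$ and use $t(\vp_w(x))\le4t(w)/t(x)$. Together with \eqref{mall} this gives
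\begin{equation}\label{mf}
\int_\B m_f\,\frac{dV}t\lesssim\int t^n\,d\eta_{\log|f|}<\infty,\qquad f\in N\setminus\{0\}.
\end{equation}

Fix $r_k\in[9/10,1)$ increasing to $1$. Let $Z_k\subset\B\setminus\{0\}$ be a maximal set whose points are at mutual $\rho$-distance at least $r_k$.

\begin{lemma}\label{bish}
For each $k$ there is an integer $M_k$ with the following property. If $z\in\B$ and $f\not\equiv0$ vanishes on the radial $M_k$-cluster at every $b\in Z_k$ with $\rho(b,z)<1-1/M_k$, then $m_f(z)\ge k$.
\end{lemma}

\begin{proof}
Otherwise, for every integer $M$ there are $f_M$ and $z_M$ violating the statement. Let $A_M$ be the zero set of $f_M\circ\vp_{z_M}$. Since $m_{f_M}(z_M)<k$, these hypersurfaces have locally uniformly bounded area. By Bishop's theorem \cite{Bi}, such a sequence has a subsequence converging, as closed subsets of $\B$, to an analytic set $A$ which is empty or of dimension $n-1$. We may also assume that $z_M\to z_\infty\in\overline\B$.

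Let $x\in\B$. Choose $b_M\in Z_k$ with $\rho(\vp_{z_M}(b_M),x)\le r_k$. For large $M$ we have $\rho(b_M,z_M)<1-1/M$, so $A_M$ contains the image under $\vp_{z_M}$ of the radial $M$-cluster at $b_M$. This image lies on a complex line through $z_M=\vp_{z_M}(0)$.

Along a further subsequence, $\vp_{z_M}\circ\vp_{b_M}$ converges to an automorphism and $b_M/|b_M|$ converges. The images of the clusters then converge to a full circle, lying on a complex line $L$ through $z_\infty$. The line $L$ contains a point $y$ with $\rho(x,y)\le r_k$. Since $A$ is analytic and contains the circle, it contains $L\cap\B$.

Now let $x$ tend to a point $e\in\partial\B\setminus\{z_\infty\}$. Then $y\to e$ as well. As $A$ is closed in $\B$, it contains the intersection of $\B$ with the line through $z_\infty$ and $e$. These lines cover $\B$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
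For small $s_k>0$ put $K_k=k^{-2}s_k^{-n}$ and
\begin{align*}
\Omega_k&=\{z\in\B:|1-z_1|<s_k,\ t(z)>e^{-K_k}s_k\},\\
\Omega_k'&=\{z\in\B:|1-z_1|<s_k/4,\ e^{-2K_k/3}s_k<t(z)<e^{-K_k/3}s_k\}.
\end{align*}
Choose the $s_k$ inductively, so small that:
\begin{itemize}
\item[(i)] $K_k\ge M_k$;
\item[(ii)] $\Omega_k$ is at $\rho$-distance at least $r_k$ from $\Omega_1,\dots,\Omega_{k-1}$;
\item[(iii)] $b\in\Omega_k$ whenever $z\in\Omega_k'$ and $\rho(b,z)<1-1/M_k$.
\end{itemize}
Condition (iii) holds once $K_k$ is large, because there $t(b)$ and $|1-\langle b,z\rangle|$ are comparable to $t(z)$, with constants depending only on $M_k$.

Let $Z=\bigcup_k(Z_k\cap\Omega_k)$; this is the sequence $(b_j)$. Write $M(b)=M_k$ for $b\in Z_k\cap\Omega_k$. Each dyadic range of $t$ contributes $O(s_k^n)$ to the sum below, and there are $O(K_k)$ such ranges. Hence
\[
\sum_{b\in Z_k\cap\Omega_k}t(b)^n\lesssim K_ks_k^n=k^{-2},\qquad\text{and likewise}\quad\int_{\Omega_k'}\frac{dV}t\gtrsim k^{-2}.
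\]
So $Z$ is a Blaschke sequence, and it has the required separation by (ii). At each $b\in Z$ choose a tangential $M(b)$-cluster $\Lambda(b)$, and let $\Lambda=\bigcup_b\Lambda(b)$. Let $\Lambda'$ be the union of the radial $M(b)$-clusters. Corresponding clusters differ by a unitary map, as in the statement.

\emph{$\Lambda'$ is a uniqueness set.} Suppose $f\in N\setminus\{0\}$ vanishes on $\Lambda'$. By (iii) and Lemma \ref{bish}, $m_f\ge k$ on $\Omega_k'$. Then $\int m_f\,dV/t\gtrsim\sum1/k=\infty$, contrary to \eqref{mf}.

\emph{$\Lambda$ is interpolating.} Put $q_k=(1-s_k,0,\dots,0)$ and
\[
u_1=\sum_{b\in Z}|w_b|^{2n},\qquad u_2=\sum_kM_k|w_{q_k}|^{2n}.
\]
Both functions belong to $\cP_{N^+}$, the second because $M_ks_k^n\le k^{-2}$ by (i). For $\lambda\in\Lambda$ let $Z(\lambda)=\{b\in Z:|w_b(\lambda)|>1/2\}$. This is a finite set, and it contains the centre of the cluster of $\lambda$. Define
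\[
\psi_\lambda=\sum_{b\in Z(\lambda)}\ \sum_{\mu\in\Lambda(b)\setminus\{\lambda\}}\log|\vp_\mu|
+\log\Bigl|\prod_{b\in Z\setminus Z(\lambda)}(1-w_b^{2n})\Bigr|.
\]
This function is psh and at most $u_1$. It has a pole at every point of $\Lambda\setminus\{\lambda\}$, because $w_b=1$ on $\Lambda(b)$.

We estimate $\psi_\lambda(\lambda)$ from below. The last term is at least $-2u_1(\lambda)$. If $\lambda\in\Lambda(b)$ and $M=M(b)$, then
\begin{equation}\label{own}
\prod_{\mu\in\Lambda(b)\setminus\{\lambda\}}\rho(\lambda,\mu)\ge M(4/17)^{M-1}\ge5^{-M}.
\end{equation}
For the other $b\in Z(\lambda)$ and $\mu\in\Lambda(b)$ we have $\rho(\lambda,\mu)\ge1/2$. So by \eqref{wb},
\[
\log\frac1{\rho(\lambda,\mu)}\lesssim1-\rho(\lambda,b)^2\lesssim\frac{t(\lambda)}{t(b)}.
\]
Every $b\in Z(\lambda)$ satisfies $|1-\langle\lambda,b\rangle|<2t(b)$ and $t(b)\ge t(\lambda)/4$. By separation, each dyadic range of $t$ contains a bounded number of such points. Therefore $\sum_{b\in Z(\lambda)}t(\lambda)/t(b)\lesssim1$. If moreover $b\in\Omega_k$, the triangle inequality gives $|1-\langle\lambda,q_k\rangle|\le10s_k$, and so $M(b)\lesssim u_2(\lambda)$. Altogether,
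\[
\psi_\lambda(\lambda)\ge-2u_1(\lambda)-Cu_2(\lambda).
\]
The functions $\psi_\lambda+2u_1+Cu_2$ satisfy Theorem \ref{A}(c), so $\Lambda\in\Int N^+$.

\emph{The remaining assertions.} For either sequence, $\Lambda_\lambda$ lies in the cluster of $\lambda$, with centre $b$ say. Composing M\"obius factors with $\vp_\lambda$ shows that $\delta_\lambda$ is at least the product in \eqref{own}. Hence $\log(1/\delta_\lambda)\le M(b)\log5\lesssim u_2(\lambda)$. Finally, the Blaschke sums of $\Lambda$ and $\Lambda'$ are comparable. If they were finite, Theorem \ref{B}(b) would give $\Lambda'\in\Int N$. Interpolating the indicator of a point, and multiplying by an affine function vanishing at that point, would then give a nonzero function of $N$ vanishing on $\Lambda'$. This is impossible.
\end{proof}

\end{document}
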